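\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\G}{\mathcal G}
\newcommand{\PP}{\mathbb P}
\newcommand{\re}{\operatorname{Re}}

\title{The sharp trade-off between superconvergence and time step\\ for discontinuous Galerkin and flux reconstruction schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The time step of the upwind discontinuous Galerkin (DG) method of degree $k$ can be enlarged by giving up part of its dispersion and dissipation order $2k+1$. We determine by how much. Among all stable flux reconstruction schemes that give up $r$ orders, the best gain tends to exactly $\lfloor (r+3)/2\rfloor$ as $k\to\infty$. The spectral radius of DG itself is asymptotic to $2k^2/\log k$. When $r$ grows with $k$, the optimal time step is found up to constant factors for all $0\le r\le k$. The schemes attaining these bounds are energy stable and converge with order $k+1$.
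\end{abstract}

\section{Introduction}

Flux reconstruction (FR) \cite{Huy} describes a large class of compact high-order schemes through one polynomial, the correction function. For linear advection it contains the discontinuous Galerkin (DG) method \cite{CS}, the spectral difference method, the energy stable families of \cite{VCJ,VFWJ} and the modified DG methods of \cite{CKQ}. DG has the highest order of wave propagation in this class, but its explicit time step is small. Other correction functions allow a larger step at a lower order. This paper determines the best possible exchange between the two.

Let $k$ be the polynomial degree. Earlier work on the question falls into three groups.
1) \textbf{The spectrum of DG.} It is governed by a Pad\'e approximant of the exponential, which explains the superconvergence order $2k+1$ \cite{HA,Ain}. Krivodonova and Qin \cite{KQ} bounded the spectral radius by $(k+1)(k+2)$ and proved that it grows more slowly than $k^2$, without determining the rate.
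2) \textbf{Optimized correction functions.} Huynh \cite{Huy} and Vincent, Castonguay and Jameson \cite{VCJ2} found by computation that giving up one order roughly doubles the time step. Chalmers, Krivodonova and Qin \cite{CKQ} gave up several orders for further gains. Other families are explored in \cite{VV,TW,DN1}, and the order of the one-parameter family is analyzed in \cite{DN2}. The optimal steps in this literature come from numerical searches at particular degrees. We know of no theorem giving the best gain for a prescribed loss of order.
3) \textbf{Changes outside the FR class}, such as the staggered filter of Warburton and Hagstrom \cite{WH}. We do not consider these.

Denote by $\rho_*(k,r)$ the infimum of the spectral radius, on cells of unit length, over all stable upwind FR schemes of degree $k$ and superconvergence order at least $2k+1-r$. Denote by $\nu_*(k,r)$ the supremum of their Courant numbers for a fixed locally stable Runge--Kutta method. We first prove that for every fixed $r\ge0$, as $k\to\infty$,
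\begin{equation}\label{main1}
\rho_*(k,r)\sim\frac{2k^2}{\lfloor (r+3)/2\rfloor\log k},\qquad
\nu_*(k,r)\sim\beta\Big\lfloor\frac{r+3}{2}\Big\rfloor\frac{\log k}{k^2},
\end{equation}
where $\beta$ is the radius of the largest disk $|\zeta+\beta|\le\beta$ in the stability region. The case $r=0$ gives the growth rate left open in \cite{KQ}. The case $r=1$ proves the observed doubling and shows that it is asymptotically optimal. After that, each further multiple of the DG step costs two orders.

Then we let $r$ vary. With absolute constants, for all large $k$ and all $0\le r\le k$,
\begin{equation}\label{main2}
\rho_*(k,r)\asymp\frac{k^2}{(r+1)\log\frac{e(k+1)}{r+1}} .
\end{equation}
Moreover $\nu_*\asymp1/\rho_*$, with constants depending on the Runge--Kutta method. Table~\ref{tab1} summarizes the results.

\begin{table}[ht]\centering
\caption{Superconvergence order and optimal time step as $k\to\infty$}\label{tab1}
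\begin{tabular}{lccc}
\toprule
orders given up & order kept & $\rho_*(k,r)$ & $\nu_*(k,r)/\nu_*(k,0)$\\
\midrule
$r=0$ (DG) & $2k+1$ & $\sim 2k^2/\log k$ & $1$\\
$r=1,2$ & $2k,\ 2k-1$ & $\sim k^2/\log k$ & $\to2$\\
$r=3,4$ & $2k-2,\ 2k-3$ & $\sim 2k^2/(3\log k)$ & $\to3$\\
$r\asymp k^\alpha$, $0<\alpha<1$ & $2k+1-r$ & $\asymp k^{2-\alpha}/\log k$ & $\asymp k^\alpha$\\
$r\asymp k$ & $2k+1-r$ & $\asymp k$ & $\asymp k/\log k$\\
\bottomrule
\end{tabular}
\end{table}

Section~2 defines the schemes and fixes notation. Section~3 develops two tools, the transfer function and the passive load. The barriers are proved in Section~4, and schemes attaining them are constructed in Section~5. Section~6 gives explicit examples and Section~7 concludes. Energy stability and the $L^2$ estimate are proved in Appendix~A.

\section{FR schemes of arbitrary order}

Consider $u_t+u_x=0$ with periodic boundary conditions. Let $k\ge1$ and $n=k+1$. We write $\PP^j$ for the polynomials of degree at most $j$, with $\PP^{-1}=\{0\}$.

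\subsection{The correction function and the scheme}

A \emph{correction function} is a real polynomial $g$ of exact degree $n$ with $g(0)=1$ and $g(1)=0$. On a cell of length $h_j$ with local coordinate $\xi\in[0,1]$, the upwind FR solution $u_j(\cdot,t)\in\PP^k$ satisfies
\begin{equation}\label{FR}
h_j\,\partial_tu_j+\partial_\xi u_j+\big(u_{j-1}(1)-u_j(0)\big)g'(\xi)=0 .
\end{equation}
On a uniform mesh with $h_j=1$, a Fourier mode of wave number $\theta$ evolves by the operator
\[
\mathcal L_\theta u=-u'-\big(e^{-i\theta}u(1)-u(0)\big)g',\qquad u\in\PP^k .
\]

\begin{definition}
For $0\le r\le k$, $\G_{k,r}$ is the set of correction functions orthogonal to $\PP^{k-1-r}$ in $L^2(0,1)$.
\end{definition}

We show in Section~3 that $\G_{k,r}$ consists exactly of the schemes of superconvergence order at least $2k+1-r$. The only member of $\G_{k,0}$ is the Radau polynomial, which gives DG. The family of \cite{VCJ} lies in $\G_{k,1}$. In general, $\G_{k,r}$ arises from DG by changing the $r$ highest Legendre coefficients of $g'$, as in \cite{CKQ}.

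\subsection{Spectral radius and Courant number}

Let $\sigma(g)$ be the union over $\theta$ of the spectra of $\mathcal L_\theta$, and let $\rho(g)=\max_{\sigma(g)}|z|$. We call $g$ \emph{stable} if $\sigma(g)\subset\{\re z\le0\}$.

Fix a consistent explicit Runge--Kutta method with stability polynomial $\Phi$. We assume that it is locally stable \cite{KW}: $|\Phi|\le1$ on some half-disk $\{|\zeta|\le\gamma,\ \re\zeta\le0\}$, $\gamma>0$. The classical methods of orders three and four have this property. As in \cite{JN}, let $\beta>0$ be the largest number such that $|\Phi|\le1$ on $|\zeta+\beta|\le\beta$. The Courant number of $g$ is the von Neumann limit
\[
\nu(g)=\sup\{\nu>0:\ |\Phi(\nu z)|\le1\ \text{ for all } z\in\sigma(g)\}.
\]
The set $\{|\Phi|\le1\}$ is bounded, so every stable $g$ satisfies
\begin{equation}\label{nurho}
\gamma\le\nu(g)\rho(g)\le C_\Phi .
\end{equation}
We set $\rho_*(k,r)=\inf\rho(g)$ and $\nu_*(k,r)=\sup\nu(g)$, both over the stable $g\in\G_{k,r}$.

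\subsection{Notation for Bessel polynomials}

Throughout, $w=1/z$, $f^*(w)=f(-w)$ and $\lambda_j=j(j+1)$. Let $L_j$ be the Legendre polynomial on $[0,1]$ with $L_j(1)=1$. The Bessel polynomials are $y_{-1}=1$ and
\begin{equation}\label{bessel}
y_j(w)=\sum_{l=0}^jL_j^{(l)}(1)\,w^l,\qquad
L_j^{(l)}(1)=\frac{(j+l)!}{l!\,(j-l)!}=\frac1{l!}\prod_{i=0}^{l-1}(\lambda_j-\lambda_i).
\end{equation}
They satisfy the classical identities
\begin{gather}
y_{j+1}=y_{j-1}+2(2j+1)w\,y_j,\qquad y_jy_{j-1}^*+y_j^*y_{j-1}=2,\label{rec}\\
y_{j-1}=(1-2jw)y_j+2w^2y_j',\qquad w^2y_j''+(2w+1)y_j'=\lambda_jy_j .\label{ode}
\end{gather}
Put $Y_j=y_j/y_{j-1}$ and $Z_\infty(\omega)=\sqrt{1+\omega^2}-\omega$.

\begin{lem}\label{lem:bessel}
For $j\ge1$ and $|w|\le1/(32j)$,
\begin{equation}\label{ybound}
|\log y_j(w)-\lambda_jw|\le16j^3|w|^2,\qquad |Y_j(w)-1|\le\tfrac1{10}.
\end{equation}
Moreover, $Y_j^*(\omega/(2j))\to Z_\infty(\omega)$ as $j\to\infty$, uniformly for $|\omega|\le1/16$.
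\end{lem}

\begin{proof}
Write $y_j=\prod_{i=1}^j(1-z_iw)$. The $z_i$ are the zeros of the $[j/j]$ Pad\'e approximant of $e^z$. Saff and Varga \cite{SV} proved that they satisfy $|z_i|<2j+4/3$, so $|z_i|\le4j$. Since $\sum z_i=-\lambda_j$ and $|\log(1-x)+x|\le|x|^2$ for $|x|\le1/2$, the first bound follows.

Let $\psi=w^2y_j'/y_j$. Then $|\psi|\le8j^2|w|^2$ for $|w|\le1/(8j)$. By \eqref{ode},
\[
1/Y_j=1-2jw+2\psi,\qquad \psi+\psi^2=\lambda_jw^2-w^2\psi' .
\]
The first identity gives the bound on $Y_j$. With $\omega=2jw$, Cauchy's estimate gives $w^2\psi'=O(1/j)$ for $|\omega|\le1/16$. Hence $(1+2\psi)^2\to1+\omega^2$, and $1/Y_j\to Z_\infty$. It remains to note that $Z_\infty Z_\infty^*=1$.
\end{proof}

\section{The transfer function and the passive load}

The transfer function turns order, stability and spectrum into properties of a rational approximation of $e^{-z}$. The load is the part of this approximation that remains free once the order is fixed.

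\subsection{The transfer function}

Following N\o rsett's $C$-polynomials \cite{Nor}, define
\begin{gather*}
q(w)=\sum_{l}(-w)^lg^{(l)}(0),\qquad p(w)=\sum_{l}(-w)^lg^{(l)}(1),\\
Q(z)=z^nq(w),\qquad P(z)=z^np(w),\qquad R=P/Q .
\end{gather*}
For any polynomial $g$, integration by parts gives
\begin{equation}\label{parts}
p\,e^z-q=z\int_0^1g(\xi)e^{z\xi}\,d\xi .
\end{equation}
If $g=\sum g_jL_j$, then \eqref{bessel} gives
\begin{equation}\label{expand}
q=\sum_jg_j(-1)^jy_j,\qquad p=\sum_jg_jy_j^* .
\end{equation}

\begin{lem}\label{lem:transfer}
{\rm(a)} The map $g\mapsto(P,Q)$ is a bijection from $\G_{k,r}$ onto the pairs of real polynomials such that $Q$ is monic of degree $n$, $\deg P<n$, $Q(0)\ne0$ and $Pe^z-Q=O(z^{2k+2-r})$ at $z=0$.

{\rm(b)} $\det(z-\mathcal L_\theta)=Q(z)-e^{-i\theta}P(z)$.

{\rm(c)} The definitions of stability, $\rho(g)$ and $\nu(g)$ are unchanged if $\sigma(g)$ is replaced by $\Omega(g)=\{z:|P(z)|\ge|Q(z)|\}$.
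\end{lem}

\begin{proof}
(a) The listed properties follow from \eqref{parts} and the definition of $\G_{k,r}$. Conversely, $Q$ determines $g$ through its Taylor coefficients at $0$. By \eqref{parts}, the numerator belonging to this $g$ is the Taylor polynomial of degree $n$ of $Qe^{-z}$, which is $P$. Thus $g(1)=0$, and \eqref{parts} gives the orthogonality.

(b) The operator $z-\mathcal L_\theta$ is a rank-one perturbation of $z+\partial_\xi$, whose determinant is $z^n$. So its determinant is $z^n(1+e^{-i\theta}v(1)-v(0))$, where $v=(z+\partial_\xi)^{-1}g'=-\sum_{l\ge1}(-w)^lg^{(l)}$. Here $v(1)=-p$ and $v(0)=1-q$.

(c) By (b), $\sigma(g)=\{|P|=|Q|\}$. This set lies in the compact set $\Omega(g)$ and contains its boundary. Apply the maximum principle.
\end{proof}

The physical eigenvalue $z(\theta)$ solves $R(z)=e^{i\theta}$ near $z=0$. By (a), it equals $-i\theta+O(\theta^{2k+2-r})$ if and only if $g\in\G_{k,r}$. This is the meaning of superconvergence order $2k+1-r$.

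\subsection{The passive load}

\begin{definition}
A \emph{load} of degree $N\ge1$ is a real rational function $Z(w)$ of degree $N$ with $Z(0)=1$, $Z(\infty)=0$ and $\re Z>0$ for $\re w>0$. The load of degree $0$ is $Z=1$.
\end{definition}

For any function $Z$, put
\begin{equation}\label{Rm}
R_m[Z]=(-1)^m\frac{y_m^*-Zy_{m-1}^*}{y_m+Zy_{m-1}}
=(-1)^m\,\frac{y_{m-1}^*}{y_{m-1}}\cdot\frac{Y_m^*-Z}{Y_m+Z}.
\end{equation}
The recurrence \eqref{rec} gives
\begin{equation}\label{ladder}
R_{j+1}[Z]=R_j\Big[\frac1{2(2j+1)w+Z}\Big],\qquad R_0[Z]=\frac{1-Z}{1+Z}.
\end{equation}
This is the continued fraction description of A-stable approximations due to Hairer \cite{Hai}. In circuit terms, $R_m[Z]$ is the reflection coefficient of a lossless ladder terminated by $Z$, and making it small is a matching problem in the sense of Fano \cite{Fano}.

\begin{lem}\label{lem:load}
Let $Z$ be a load of degree $N\le n/2$, and let $m=n-N$. There is a stable $g\in\G_{k,\max(2N-1,0)}$ with coprime $P,Q$ and $R=R_m[Z]$. At every point with $|w|\le1/(32m)$ and $|Z-Y_m^*|\le1/2$,
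\begin{equation}\label{Rbound}
|R|\le|Z-Y_m^*|\,\exp\big(-2\lambda_{m-1}\re w+32m^3|w|^2\big).
\end{equation}
\end{lem}

\begin{proof}
Write $Z=A/B$ in lowest terms with $A(0)=B(0)=1/2$, and set
\begin{equation}\label{AB}
q=By_m+Ay_{m-1},\qquad p=(-1)^m(By_m^*-Ay_{m-1}^*).
\end{equation}
Then $q(0)=1$, $p(0)=0$, $\deg q=n$ and $\deg p\le n$. By \eqref{rec}, the map $(A,B)\mapsto(p,q)$ has determinant $\pm2$. So $p,q$ are coprime, and so are $P,Q$.

Applying \eqref{parts} to $L_j$ gives $y_j^*e^z-(-1)^jy_j=O(z^{j+1})$. Hence
\[
Pe^z-Q=z^n\big(B\cdot O(z^{m+1})+A\cdot O(z^m)\big).
\]
This is $O(z^{2m+1})$ if $N\ge1$ and $O(z^{2n})$ if $N=0$. Lemma~\ref{lem:transfer}(a) now provides $g$. By \eqref{ladder}, $|R|<1$ for $\re z>0$, so $g$ is stable. Finally, \eqref{Rbound} follows from \eqref{Rm} and \eqref{ybound}, because $|Y_m+Z|\ge1$.
\end{proof}

The exponential in \eqref{Rbound} is large in the left half-plane. To offset it, $Z$ must agree with $Y_m^*$ to high order at $w=0$. The next lemma finds the highest order compatible with positivity in the limit $m\to\infty$. Part (a) is an analogue of the Ehle barrier \cite{WHN}. Stable approximations of the same square root occur for one-way wave equations \cite{TH}, and prescribing the numerator of $Z+Z^*$, as we do for (b), is familiar from interpolation with a degree constraint \cite{BGL}.

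\begin{lem}\label{lem:limit}
{\rm(a)} Let $A,B$ be real polynomials in $\omega$ of degree at most $N$, not both zero, such that $E=AB^*+A^*B\ge0$ on the imaginary axis. Then $H=BZ_\infty-A$ vanishes at $0$ to order at most $N+1$.

{\rm(b)} Let $N\ge1$. Let $\Psi_m$ be real analytic functions with $\Psi_m(0)=1$ that converge to $Z_\infty$ uniformly on a complex neighborhood of $0$. For large $m$ there are loads $Z_m$ of degree $N$ such that $|Z_m-\Psi_m|\le C|\omega|^{N+1}$ for $|\omega|\le c$, with $c,C>0$ independent of $m$.
\end{lem}

\begin{proof}
(a) We have
\[
HH^*=\big[AA^*+BB^*+\omega(A^*B-AB^*)\big]-\sqrt{1+\omega^2}\,E .
\]
In the variable $x=-\omega^2$, the bracket and $E=E_0(x)$ are polynomials of degree at most $N$, and $E_0\ge0$ for $x\ge0$. For $l\ge1$, the coefficient of $x^l$ in $\sqrt{1-x}$ is $-\frac1\pi\int_1^\infty\sqrt{t-1}\,t^{-l-1}dt$. So the coefficient of $x^{N+1}$ in $HH^*$ is
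\[
\frac1\pi\int_1^\infty\sqrt{t-1}\,E_0(t)\,t^{-N-2}\,dt ,
\]
which is positive unless $E=0$. If $E=0$, then $HH^*$ is a polynomial of degree at most $N$ in $x$, and it is nonzero because $Z_\infty$ is not rational. In both cases $HH^*$ vanishes to order at most $2N+2$ in $\omega$.

(b) \emph{Step 1: the limit load.} Put $\omega=(u-1/u)/2$, so that $Z_\infty=1/u$ near $u=1$. Let $c_N$ be the Taylor polynomial of degree $N$ of $\sqrt{1-x}$, and let
\[
S(u)=c_N(-\omega^2)-(u+1/u)/2 .
\]
This symmetric Laurent polynomial has degree $2N$ and vanishes to order $2N+2$ at $u=1$. It is nonnegative on $|u|=1$, since $c_N(x)\ge\sqrt{1-x}$ on $[0,1]$. By the Fej\'er--Riesz theorem, $S(u)=H(u)H(1/u)$, where $u^{N+1}H(u)$ is a real polynomial of degree $2N$ with no zero in $|u|<1$. In particular $H=O((u-1)^{N+1})$.

The map $(A,B)\mapsto B(\omega)/u-A(\omega)$ is injective from $\PP^{N-1}\times\PP^N$ into the span of $u^{-N-1},\dots,u^{N-1}$. The dimensions agree, so we can write $H=B/u-A$. Here $\deg B=N$, since $u^{-N-1}$ occurs in $H$. Direct expansion gives
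\[
u+1/u=S(-u)-S(u)=(u+1/u)(AB^*+A^*B),
\]
and therefore
\begin{equation}\label{bezout}
AB^*+A^*B=1 .
\end{equation}
Thus $B\ne0$ and $\re(A/B)>0$ on the imaginary axis, and $A/B=Z_\infty+O(\omega^{N+1})$.

We claim that $B$ has no zero in $\re\omega>0$. There $u=\omega+\sqrt{1+\omega^2}$ satisfies $|u|>1$ and $\re u>0$, so $Bu+A=-H(-1/u)\ne0$. For $0\le\tau\le1$, the function $Bu+\tau A=B(u+\tau A/B)$ has no zero on the imaginary axis or for large $|\omega|$. The argument principle proves the claim.

\emph{Step 2: perturbation.} For each real $B\in\PP^N$ near this one, $B$ and $B^*$ are coprime, so \eqref{bezout} has a unique solution $A\in\PP^{N-1}$. It depends smoothly on $B$. The function $Z=A/B$ has degree $N$, vanishes at infinity, and has positive real part in the right half-plane. Consider the map sending $B$ to the first $N+1$ Taylor coefficients of $Z$. We show that its derivative is injective.

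Suppose that a variation $\dot B$ gives $\dot Z=O(\omega^{N+1})$. With $V=BB^*$ we have $Z+Z^*=1/V$. Hence $\dot Z+\dot Z^*=-\dot V/V^2$ and $\dot V=O(\omega^{N+1})$. The function $\dot Z\dot V\omega^{-2N-2}$ is analytic in the closed right half-plane and is $O(\omega^{-3})$ at infinity. Its integral over the imaginary axis is therefore zero. Taking real parts gives
\[
\int_{\mathbb R}\frac{\dot V(is)^2}{V(is)^2s^{2N+2}}\,ds=0 .
\]
So $\dot BB^*+B\dot B^*=0$. Coprimality makes $\dot B$ a real multiple of $B$, and then $\dot B=0$.

By the inverse function theorem, for large $m$ there are $B_m\to B$ such that $Z_m=A_m/B_m$ equals $\Psi_m+O(\omega^{N+1})$. These are loads. The differences $Z_m-\Psi_m$ are uniformly bounded near $0$, and the Schwarz lemma finishes the proof.
\end{proof}

\section{Time step barriers}

\subsection{The barrier for fixed $r$}

In this subsection and in Subsection~5.1, $r$ is fixed and
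\[
N=\Big\lfloor\frac{r+1}2\Big\rfloor,\qquad m=n-N,\qquad W=\frac{(N+1)\log k}{2k^2}.
\]
In this notation \eqref{main1} reads $\rho_*\sim1/W$ and $\nu_*\sim2\beta W$.

\begin{thm}[Barrier for fixed $r$]\label{thm:fixed}
For every $\varepsilon>0$ and all large $k$, every stable $g\in\G_{k,r}$ satisfies
\[
\rho(g)\ge(1-\varepsilon)/W,\qquad \nu(g)\le(1+\varepsilon)\,2\beta W .
\]
\end{thm}

The theorem rests on the following lemma.

\begin{lem}\label{lem:disk}
Let $D\subset\{\re\zeta<-1\}$ be a closed disk of positive radius. For all large $k$ and every stable $g\in\G_{k,r}$, there is $\zeta\in D$ with $1/(W\zeta)\in\Omega(g)$.
\end{lem}

\begin{proof}
Suppose that this fails for a sequence of stable $g$ with $k\to\infty$. In \eqref{expand}, only indices with $m-1-N\le j\le m+N$ occur. The sequences $(-1)^jy_j$ and $y_j^*$ satisfy the same three-term recurrence. Running it forward and backward from the indices $m-1,m$ shows that $p,q$ have the form \eqref{AB} with real $A,B$ of degree at most $N$, not both zero. By \eqref{rec},
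\[
qq^*-pp^*=2(AB^*+A^*B),
\]
and stability makes this nonnegative on the imaginary axis.

Regard $A,B$ as polynomials in $\omega=2mw$, and divide both by the norm of their joint coefficient vector. This does not change $p/q$. Along a subsequence they converge to a pair satisfying the hypotheses of Lemma~\ref{lem:limit}(a). By Lemma~\ref{lem:bessel}, $BY_m^*-A$ converges near $\omega=0$ to a function with a zero of order $j_0\le N+1$ there. By Hurwitz's theorem, on a fixed disk around $0$,
\[
|BY_m^*-A|\ge c\,|M_k(\omega)|,\qquad |BY_m+A|\le C,
\]
where $M_k$ is monic of degree $j_0$ and $c,C>0$ do not depend on $k$.

As $w$ ranges over $WD$, the variable $\omega$ ranges over a disk that shrinks to $0$ and has radius at least $1/k$. At some point of it, $|M_k|\ge k^{-N-1}$. By \eqref{ybound}, there is $\delta>0$ such that $|y_{m-1}^*/y_{m-1}|\ge k^{N+1+\delta}$ on $WD$ for large $k$. Hence $|p|\ge(c/C)k^\delta|q|\ge|q|$ at that point, a contradiction.
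\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
A small disk $D$ close to $-1$ gives the bound on $\rho$.

Suppose that the bound on $\nu$ fails along a sequence. Then there are $\nu_k>(1+\varepsilon)2\beta W$ with $|\Phi(\nu_kz)|\le1$ on $\Omega(g)$. By \eqref{nurho} and the bound on $\rho$, we may assume $\nu_k/W\to a\in(2\beta,\infty)$. The map $\zeta\mapsto a/\zeta$ takes $\{\re\zeta<-1\}$ onto the open disk with center $-a/2$ and radius $a/2>\beta$. So there is a closed disk $D$ in that half-plane on which $|\Phi(a/\zeta)|>1$. For large $k$ the same holds with $\nu_k/W$ in place of $a$. This contradicts Lemma~\ref{lem:disk}.
\end{proof}

\subsection{The barrier for arbitrary $r$}

\begin{thm}[Uniform barrier]\label{thm:uniform}
There is an absolute constant $c>0$ such that, for all large $k$, all $0\le r\le k$ and every stable $g\in\G_{k,r}$,
\[
\rho(g)\ge\frac{c\,n^2}{d\log(en/d)},\qquad d=r+1 .
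\]
\end{thm}

\begin{proof}
\emph{Step 1: small $d/n$.} Let $d\le n/2$. Write $g=\sum_{j=n-d}^ng_jL_j$, and put
\[
\Gamma=\sum_j|g_j|,\qquad w_0=\min\Big(\frac1{\rho(g)},\frac1{1000n}\Big),\qquad T=n^2w_0 .
\]
On $|w|=w_0$ we have $|p|\le|q|$. Use \eqref{expand} and \eqref{ybound} to estimate $q$ where $\re w\le0$, and $p$ where $\re w\ge0$. Since $\lambda_j\ge n^2/4$,
\[
|p(w)|\le\Gamma\exp\big(-n^2|\re w|/4+0.016\,T\big),\qquad |w|=w_0 .
\]
The function $\log|p|$ is subharmonic, and the Poisson kernel is at least $1/3$ at half the radius. As $1/(6\pi)-0.016>1/30$, we get $|p|\le\Gamma e^{-T/30}$ for $|w|\le w_0/2$.

Assume $T\ge2d$. Define $\Lambda f=\sum_jg_jf(\lambda_j)$ and $f_l(\lambda)=\prod_{i<l}(\lambda-\lambda_i)$. By \eqref{bessel} and \eqref{expand}, the coefficient of $w^l$ in $p$ is $\pm\Lambda f_l/l!$. Cauchy's estimate gives
\[
|\Lambda f_l|\le l!\,(2n^2/T)^l\,\Gamma e^{-T/30}\le n^{2l}\,\Gamma e^{-T/30},\qquad 0\le l\le d .
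\]
Now $(\lambda-\lambda_i)f_l=f_{l+1}+(\lambda_l-\lambda_i)f_l$, with $|\lambda_l-\lambda_i|\le2n^2$ for $i,l\le n$. So $|\Lambda f|\le(3n^2)^d\,\Gamma e^{-T/30}$ whenever $f$ is a product of $d$ factors $\lambda-\lambda_i$ with $i\le n$.

Take the product over $n-d\le i\le n$, $i\ne j$. In this range $|\lambda_j-\lambda_i|\ge n|j-i|$, and therefore
\[
|g_j|\,n^d\,(n-j)!\,(d-n+j)!\le(3n^2)^d\,\Gamma e^{-T/30}.
\]
Summing the resulting bounds for $|g_j|$ gives $e^{T/30}\le(6n)^d/d!$. Thus
\[
T\le30\,d\log(6en/d),
\]
and this is also true if $T<2d$. Choose an absolute $t_0\in(0,1/2)$ such that the right side is less than $n/1000$ for $d\le t_0n$. For such $d$ we must have $T=n^2/\rho(g)$, and the theorem follows.

\emph{Step 2: a consequence of stability.} For $d>t_0n$ it suffices to show that $\rho(g)\ge cn$ for every stable correction function. Such a $g$ has $|R|<1$ in the right half-plane and $R=e^{-z}+O(z^{n+1})$ at $0$. By Pick's theorem, the kernel
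\[
K(x,x')=\frac{1-R(x)R(x')}{x+x'},\qquad x,x'>0,
\]
is positive semidefinite. Also $K(x,x)\le1/(2x)$. Let $\ell=\lfloor k/2\rfloor$.

The kernel $K$ differs from $\int_0^1e^{-(x+x')t}dt$ by $(e^{-x-x'}-R(x)R(x'))/(x+x')$. The numerator vanishes to order $n+1$ at the origin, and $2\ell<n$. Hence, as $x=x'\to0$,
\[
L_\ell(-\partial_x)L_\ell(-\partial_{x'})K\to\int_0^1L_\ell^2\,dt=\frac1{2\ell+1}.
\]
For fixed $x>0$ and $x'\to0$,
\[
K=\int_0^1e^{-(x+x')t}dt+\big(e^{-x}-R(x)\big)\int_1^\infty e^{-x't-x(t-1)}dt+O(x'^{\,n+1}),
\]
so that
\[
L_\ell(-\partial_{x'})K\to\int_0^1L_\ell(t)e^{-xt}dt+\big(e^{-x}-R(x)\big)\frac{y_\ell(1/x)}x .
\]
By the Cauchy--Schwarz inequality for $K$, this limit has modulus at most $(2x(2\ell+1))^{-1/2}$. The integral in it obeys the same bound. Since $y_\ell(1/x)\ge(\ell/x)^\ell$, we conclude that
\begin{equation}\label{pick}
|R(x)-e^{-x}|\le(x/\ell)^\ell,\qquad 0<x\le\ell .
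\end{equation}

\emph{Step 3: continuation to the left half-plane.} Suppose that $\rho(g)<a=\varepsilon\ell$ with $\varepsilon<1/3$. On the annulus $a\le|z|\le4a$ we have $|R|<1$, so $R-e^{-z}$ is analytic and bounded by $2e^{4a}$. On $[2a,3a]$ it is bounded by $(3\varepsilon)^\ell$, by \eqref{pick}. Let $\kappa>0$ be the harmonic measure of this segment at $-2a$ in the slit annulus. It does not depend on $a$. The two-constants theorem gives
\[
e^{2\varepsilon\ell}-1\le|R(-2a)-e^{2a}|\le2e^{4\varepsilon\ell}(3\varepsilon)^{\kappa\ell}.
\]
For a small absolute $\varepsilon$ and large $k$ this is false. Hence $\rho(g)\ge\varepsilon\ell$.
\end{proof}

\section{Construction of schemes with the largest time steps}

\subsection{Schemes for fixed $r$}

\textbf{Method I.} If $r=0$, take $Z=1$. If $r\ge1$, apply Lemma~\ref{lem:limit}(b) to $\Psi_m(\omega)=Y_m^*(\omega/(2m))$ and take $Z(w)=Z_m(2mw)$. Let $g$ be given by Lemma~\ref{lem:load}. It is stable, and it lies in $\G_{k,r}$ because $2N-1\le r$.

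\begin{thm}\label{thm:I}
Method I gives $\rho(g)\le(1+o(1))/W$ and $\nu(g)\ge(1-o(1))\,2\beta W$. Together with Theorem~\ref{thm:fixed}, this proves \eqref{main1}.
\end{thm}

\begin{proof}
Fix $0<\varepsilon<1$ and $J\ge\max(1,2\beta/\gamma)$. For large $k$ and $|w|\le JW$ we have $|Z-Y_m^*|\le C(k|w|)^{N+1}$. For $r=0$ this follows from \eqref{ybound} and the Schwarz lemma. If also $\re w\ge-(1-\varepsilon)W$, then \eqref{Rbound} gives
\[
|R|\le C'\Big(\frac{\log k}k\Big)^{N+1}k^{(1-\varepsilon)(N+1)}<1 .
\]
So every $z\in\Omega(g)$ satisfies $|z|<1/(JW)$ or $\re(1/z)<-(1-\varepsilon)W$. This proves $\rho(g)\le1/((1-\varepsilon)W)$.

Let $\nu\le(1-\varepsilon)2\beta W$. In the first case, $\nu z$ lies in the left half-disk of radius $\gamma$. In the second, it lies in the disk $|\zeta+\beta|\le\beta$. Hence $|\Phi(\nu z)|\le1$ on $\Omega(g)$.
\end{proof}

\subsection{Schemes for arbitrary $r$}

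The constants in Method I depend on $r$. A second construction gives a uniform bound.

\begin{thm}\label{thm:II}
There is an absolute constant $C$ such that, for all large $k$ and all $0\le r\le k$, some stable $g\in\G_{k,r}$ with coprime $P,Q$ satisfies
\[
\rho(g)\le\frac{C\,n^2}{d\log(en/d)},\qquad d=r+1 .
\]
Together with Theorem~\ref{thm:uniform}, this proves \eqref{main2}.
\end{thm}

We first prove an approximation lemma. It starts from a function $F$ with positive real part, whose poles may accumulate at $0$. A maximally flat cutoff \cite{Her} smooths out the poles near $0$, and Gauss quadrature compresses the others.

\begin{lem}\label{lem:approx}
There is an absolute constant $C_0$ with the following property. Let $N\ge1$ and $0<\eta\le1/16$. Let
\[
F(\omega)=\int_0^\infty\kappa_s(\omega)\,d\mu(s),\qquad \kappa_s(\omega)=\frac{\omega}{\omega^2+s^2},
\]
where $\mu$ is a finite positive measure. Let $\Psi$ be analytic in $|\omega|<1/\eta$ and real on the real axis, with $\Psi(0)=1$ and $|\Psi-1|\le1/2$. Suppose that $|F-\Psi|\le\eta^{2N}$ for $|\omega-1|\le1/2$. Then there is a load $Z$ of degree $4N$ with
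\[
|Z-\Psi|\le(C_0\eta)^N\qquad\text{for }|\omega|\le\eta^2 .
\]
\end{lem}

\begin{proof}
In this proof $C$ denotes absolute constants.

\emph{Step 1: a polynomial and a cutoff.} Let $\Psi_N$ be the Taylor polynomial of $\Psi$ of degree $2N-1$, plus $(-1)^N(2\eta\omega)^{2N}$. For $l\ge1$, the $l$th Taylor coefficient of $\Psi$ has modulus at most $\eta^l/2$. Treating $2\eta|s|\le1$ and $2\eta|s|\ge1$ separately gives $\re\Psi_N(is)\ge1/2$ for all real $s$. Also
\begin{equation}\label{PsiN}
|\Psi_N-\Psi|\le2(2\eta|\omega|)^{2N}\qquad\text{for }\eta|\omega|\le1/2 .
\end{equation}
Define
\[
\chi(\omega)=(1-\omega^2)^{-2N}\sum_{l<N}\binom{2N}l(-\omega^2)^l .
\]
Then $0<\chi\le1$ on the imaginary axis, and $\chi=O(\omega^{-2N-2})$ at infinity. Moreover $|\chi|\le C^N$ on the circle $\mathcal C=\{|\zeta-1|=1/2\}$, and
\begin{equation}\label{chi}
|1-\chi|\le(8|\omega|^2)^N\qquad\text{for }|\omega|\le1/2 .
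\end{equation}
For $H$ analytic on and inside $\mathcal C$, let $\pi_H$ be the principal part of $\chi H$ at $1$, and put $\Pi H=\pi_H-\pi_H^*$. For $|\omega|\le1/4$,
\begin{equation}\label{Pi}
\Pi H(\omega)=\frac1{2\pi i}\oint_{\mathcal C}\chi(\zeta)H(\zeta)\frac{2\omega\,d\zeta}{\omega^2-\zeta^2},
\qquad |\Pi H(\omega)|\le C^N\max_{\mathcal C}|H| .
\end{equation}

\emph{Step 2: the near part.} Let $Z_1=\chi\Psi_N-\Pi\Psi_N$. Its only possible pole is at $-1$, of order at most $2N$. It satisfies $Z_1(0)=1$ and $Z_1(\infty)=0$. Since $\Pi\Psi_N$ is real and odd, $\re Z_1=\chi\re\Psi_N>0$ on the imaginary axis. So $Z_1$ is a load.

\emph{Step 3: the far part.} The function $(\chi(\omega)-\chi(is))\kappa_s(\omega)$ is odd and rational in $\omega$. It vanishes at infinity and has poles only at $\pm1$, so it equals $\Pi\kappa_s$. Put $Z_2=\int_{s>\eta}(1-\chi(is))\kappa_s\,d\mu$. Then
\[
Z_2-\Pi F=(1-\chi(\omega))\int_{s>\eta}\kappa_s\,d\mu-\int_{s\le\eta}\big(\chi(\omega)-\chi(is)\big)\kappa_s\,d\mu .
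\]
We have $\int d\mu/(1+s^2)=F(1)\le2$. Let $|\omega|\le\eta^2$. For $s>\eta$, $|\kappa_s|\le4/(1+s^2)$. For $s\le\eta$, the maximum principle on $|\omega|\le2\eta$ and \eqref{chi} bound the second integrand by $2(32\eta^2)^N/\eta$. Hence $|Z_2-\Pi F|\le(C\eta)^N$.

\emph{Step 4: quadrature.} Substituting $\tau=s^{-2}$ gives $Z_2=\omega\int d\tilde\mu(\tau)/(1+\omega^2\tau)$. Here $\tilde\mu$ is a positive measure on $(0,\eta^{-2})$ of mass at most $4\eta^{-2}$. Replace $\tilde\mu$ by its $N$-point Gauss rule, or keep it if its support has at most $N$ points. Call the resulting function $Z_3$.

The nodes lie in $(0,\eta^{-2})$ and the weights are positive. So $Z_3$ has degree at most $2N$, vanishes at $0$ and $\infty$, and has nonnegative real part in the right half-plane. The rule is exact on $\PP^{2N-1}$. Expanding the geometric series gives $|Z_3-Z_2|\le9\eta^{4N}$ for $|\omega|\le\eta^2$.

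Now $Z=Z_1+Z_3$ is a load of degree at most $4N$, and
\[
Z-\Psi=(\chi-1)\Psi_N+(\Psi_N-\Psi)+\Pi(F-\Psi_N)+(Z_2-\Pi F)+(Z_3-Z_2).
\]
By \eqref{PsiN}--\eqref{Pi} and Steps 3 and 4, each term is at most $(C\eta)^N$ for $|\omega|\le\eta^2$. If $\deg Z<4N$, form a convex combination of $Z$ with $4N-\deg Z$ functions $a/(a+\omega)$, with distinct $a>1$ and sufficiently small positive weights. This makes the degree exactly $4N$.
\end{proof}

The function $F$ will be the termination that reproduces the exact solution. With the modified Bessel functions $I_\alpha$, let $F_j(w)=I_{j+1/2}(z/2)/I_{j-1/2}(z/2)$. Their recurrence gives $1/F_j=2(2j+1)w+F_{j+1}$, and $F_0=\tanh(z/2)$. By \eqref{ladder},
\begin{equation}\label{exact}
R_m[F_m]=e^{-z}.
\end{equation}
We also use the classical expansion $I_{\alpha+1}(x)/I_\alpha(x)=\sum_i2x/(x^2+j_{\alpha,i}^2)$ over the positive zeros of $J_\alpha$, valid for $\alpha>-1$ \cite{Wat}. It shows that $F_m$, after any positive rescaling of $w$, has the form required in Lemma~\ref{lem:approx}.

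\medskip\noindent\textbf{Method II.} Let $t_1>0$ be a small absolute constant, let $r\ge7$, and let $k$ be large. Put
\[
N=\min\big(\lfloor d/8\rfloor,\lfloor t_1n\rfloor\big),\quad m=n-4N,\quad
\eta=\Big(\frac Nm\log\frac mN\Big)^{1/3},\quad w=\frac{\eta\,\omega}{32m}.
\]
Apply Lemma~\ref{lem:approx} to $F=F_m$ and $\Psi=Y_m^*$, regarded as functions of $\omega$. Apply Lemma~\ref{lem:load} to the resulting load of degree $4N$.

\begin{proof}[Proof of Theorem~\ref{thm:II}]
For $r\le6$, the DG scheme satisfies the bound by Theorem~\ref{thm:I}. Otherwise use Method II, with $t_1$ so small that
\[
m\ge\max(2N,n/2),\qquad \eta\le1/16,\qquad C_0\eta\le(N/m)^{1/5}\le1/2 .
\]
The conditions on $\Psi$ follow from \eqref{ybound}. For $|\omega-1|\le1/2$ we have $\re z\ge21m/\eta$ and $|y_{m-1}/y_{m-1}^*|\le e^m$. So \eqref{Rm} and \eqref{exact} give
\[
|\Psi-F|\le e^{-20m/\eta}\,|Y_m+F|\le e^{-20m/\eta}\big(3+|\Psi-F|\big).
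\]
Hence $|\Psi-F|\le e^{-m/\eta}\le\eta^{2N}$, and Lemma~\ref{lem:approx} applies. The resulting $g$ is stable, and it lies in $\G_{k,r}$ because $8N-1\le r$.

For $|w|\le\eta^3/(32m)$, the bound \eqref{Rbound} gives
\[
|R|\le(C_0\eta)^Ne^{m\eta^3/8}\le(N/m)^{N/5-N/8}<1 .
\]
Therefore
\[
\rho(g)\le\frac{32m}{\eta^3}=\frac{32m^2}{N\log(m/N)} .
\]
If $N=\lfloor d/8\rfloor$, then $N\ge d/16$ and $m/N\ge4n/d$, which gives the claim. If $N=\lfloor t_1n\rfloor$, then $\rho(g)\le Cn$, and the claim follows from $d\log(en/d)\le n$.
\end{proof}

\section{Explicit examples}

For $r=1$ and $r=3$, the loads of Method I have closed forms. With $\omega=2mw$, the identity \eqref{ode} gives
\[
Y_m^*=1-\omega+\frac{m-1}{2m}\,\omega^2+O(\omega^3).
\]

\begin{example}[Doubling the step]
Take $m=k$ and $Z=1/(1+\omega)$. Then $R$ is the $[k-1/k+1]$ Pad\'e approximant of $e^{-z}$, and the scheme is Huynh's $g_2$ scheme \cite{Huy}. It is asymptotically optimal in both $\G_{k,1}$ and $\G_{k,2}$.
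\end{example}

\begin{example}[Tripling the step]
For $k\ge3$, take $m=k-1$ and
\[
Z=\frac{1+\alpha\omega}{1+(1+\alpha)\omega+\alpha(1+\alpha)\omega^2},\qquad \alpha=\sqrt{\frac{m+1}{2m}} .
\]
The denominator $B$ has positive coefficients and $Z+Z^*=2/(BB^*)$, so $Z$ is a load. It equals $Y_m^*+O(\omega^3)$. The scheme is asymptotically optimal in both $\G_{k,3}$ and $\G_{k,4}$.
\end{example}

\begin{example}[Cubic elements]
Let $k=3$. Table~\ref{tab2} lists the characteristic polynomial at $\theta=0$ for DG and for the two schemes above, with the factor $z$ removed. Its real root is rounded to two decimals. The limiting ratios $2$ and $3$ are already visible in this eigenvalue.
\end{example}

\begin{table}[ht]\centering
\caption{The negative real eigenvalue of $\mathcal L_0$ for $k=3$}\label{tab2}
\begin{tabular}{clcc}
\toprule
$r$ & $(Q-P)/z$ & real root & DG root $/$ root\\
\midrule
$0$ & $z^3+20z^2+60z+840$ & $-19.16$ & $1$\\
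$1$ & $z^3+12z^2+60z+360$ & $-9.65$ & $1.99$\\
$3$ & $z^3+(6+2\sqrt3)z^2+(24+12\sqrt3)z+72+48\sqrt3$ & $-6.27$ & $3.06$\\
\bottomrule
\end{tabular}
\end{table}

\section{Conclusion}

We have determined how much time step can be gained by giving up superconvergence in upwind FR schemes. A loss of $r$ orders gives the asymptotic factor $\lfloor(r+3)/2\rfloor$ over DG, and no stable correction function gives more. For $r$ growing with $k$, the optimum is given by \eqref{main2} up to constants.

The results concern the von Neumann limit for linear advection in one dimension. We do not claim bounds on transient growth that are uniform in $k$. At high degree these can require smaller steps than the eigenvalues indicate \cite{RT}. The sharp constant for growing $r$, and the corresponding problem on simplices, remain open.

\appendix
\section{Energy stability and the $L^2$ estimate}

Every scheme of Section~5 satisfies the hypotheses of the following theorem.

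\begin{thm}
Let $g$ be stable with coprime $P,Q$. There is an inner product norm $\|\cdot\|_g$ on $\PP^k$ such that $\sum_jh_j\|u_j\|_g^2$ is nonincreasing for \eqref{FR} on every periodic mesh. If the exact solution $u$ is of class $C^{k+2}$ and the initial $L^2$ error is $O(h^{k+1})$, where $h=\max h_j$, then the numerical solution $u_h$ satisfies
\[
\|u(t)-u_h(t)\|_{L^2}\le C(1+t)\,h^{k+1},
\]
with $C$ independent of the mesh and of $t$.
\end{thm}

\begin{proof}
Put $\mathcal Av=-v'+v(0)g'$, $b=-g'$ and $cv=v(1)$. The computation in Lemma~\ref{lem:transfer}(b) gives $\det(z-\mathcal A-\tau bc)=Q-\tau P$ for all $\tau$. Hence $c(z-\mathcal A)^{-1}b=R$, and this realization is minimal because $R$ has degree $n$.

The bounded real lemma \cite{AV} states that a minimal realization of a real rational function bounded by one in the right half-plane admits an inner product with
\[
2\langle v,\mathcal Av+ba\rangle_g\le a^2-(cv)^2\qquad\text{for all }v\text{ and all real }a .
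\]
Take $v=u_j$ and $a=u_{j-1}(1)$. The right sides sum to zero over $j$, which proves the energy inequality.

For the error we use a comparison function whose leading error is a polynomial attached to the scheme, as is done for finite volume elements in \cite{WLL}. On cell $j$, let $U$ be the Taylor polynomial of degree $n$ of $u$ at $\xi=1$. Set $u_I=U-a_jg$, with $a_j=O(h_j^{k+1})$ chosen so that $u_I\in\PP^k$. Then $u_I=u$ at the right end of every cell. Also $u-u_I$ and $\partial_t(u-u_I)$ are $O(h_j^{k+1})$, and $(u-u_I)(0)=a_j+O(h_j^{k+2})$. The residual of $u_I$ in \eqref{FR} is therefore
\[
h_j\partial_t(u_I-u)+\partial_\xi(U-u)+\big((u-u_I)(0)-a_j\big)g'=O(h_j^{k+2}).
\]
Applying the energy inequality with this source term to $u_h-u_I$ gives the estimate.
\end{proof}

\end{document}
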